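# A short proof of Kloeckner's theorem on expanding circle maps acting on measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kloeckner computed the Wasserstein derivative of the action of a $C^2$ expanding circle map on probability measures, at its absolutely continuous invariant measure. We prove his theorem by writing down one exact transport map and differentiating it once. The proof uses only change of variables, the implicit function theorem and the density of $C^1$ in $L^2$. It applies to every $C^1$ covering of the circle and every positive continuous density. We also give short, self-contained proofs of his results on eigenvalues, nearly invariant measures and the infinitesimal Furstenberg problem, and we improve the invariance error from $o(|a|)$ to $O(|a|^2\log(1/|a|))$.

## 1. Introduction

### Notation

Let $\mathbb T=\mathbb R/\mathbb Z$, with Lebesgue measure $\lambda$. We identify functions on $\mathbb T$ with periodic functions on $\mathbb R$, and circle maps with chosen lifts. The quadratic Wasserstein metric on probability measures is
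$$W(\mu,\nu)=\inf_\pi\Big(\int \operatorname{dist}(x,y)^2\,d\pi\Big)^{1/2},$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. The coupling $(f,g)_\#\mu$ gives
$$W(f_\#\mu,g_\#\mu)\le\|f-g\|_{L^2(\mu)}.\tag{1}$$

As in [K], write $\mu+v=(\mathrm{Id}+v)_\#\mu$. The tangent space $T_\mu$ is the closure in $L^2(\mu)$ of the derivatives of smooth functions. If $\mu$ has a positive continuous density, the norms of $L^2(\mu)$ and $L^2(\lambda)$ are equivalent, so
$$T_\mu=\Big\{v\in L^2(\mu):\int v\,d\lambda=0\Big\}.$$

### The main theorem

**Theorem 1.** *Let $\Phi:\mathbb T\to\mathbb T$ be $C^1$, with $\Phi'$ nowhere zero and of sign $s=\pm1$. Let $\mu=\rho\lambda$ be a probability measure with $\rho$ positive and continuous, and let $\nu=\Phi_\#\mu=\sigma\lambda$. For $v\in L^2(\mu)$ put*
$$Kv(y)=\frac{s}{\sigma(y)}\sum_{\Phi(x)=y}\rho(x)v(x),\qquad Lv=Kv+\frac{c}{\sigma},\qquad c=-\frac{\int Kv\,d\lambda}{\int (1/\sigma)\,d\lambda}.$$
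*Then $L:T_\mu\to T_\nu$ is bounded, with adjoint $u\mapsto\Phi'\cdot(u\circ\Phi)$, and it is the Gâteaux derivative of $\Phi_\#$ at $\mu$:*
$$W\big(\Phi_\#(\mu+tv),\ \nu+tLv\big)=o(|t|)\qquad(t\to0).\tag{2}$$
*Estimate (2) holds for all $v\in L^2(\mu)$, uniformly on compact subsets.*

A $C^2$ expanding map, meaning one with $|\Phi'|>1$, has a unique absolutely continuous invariant probability measure, and its density is positive and $C^1$ [KS, Kr]. As in [K], this classical fact supplies the base point. With that measure we have $\sigma=\rho$, and Theorem 1 is Kloeckner's main theorem [K, Theorems 1.3 and 5.1]. His formula is written for $s=1$.

For $\Phi_d(x)=dx \bmod 1$ and $\mu=\lambda$, the derivative is
$$L_dv(y)=\sum_{j=0}^{d-1}v\Big(\frac{y+j}{d}\Big),$$
which is $d$ times the Perron–Frobenius operator [K, Theorem 4.1].

The next theorem collects the consequences drawn in [K, Theorems 1.2 and 1.4, Propositions 1.5, 4.4 and 5.3, and §1.4].

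**Theorem 2.** *In Theorem 1, assume that $\nu=\mu$ and $m:=\min|\Phi'|>1$.*

**(a)** *Every $z\in\mathbb C$ with $|z|<m$, in particular $z=1$, is an eigenvalue of $L$ with infinitely many linearly independent continuous eigenfunctions. For $d\ge2$, the spectrum of $L_d$ is the closed disc of radius $d$, and its eigenvalues form the open disc.*

**(b)** *For every $n$ there is a bi-Lipschitz embedding $E$ of the unit ball of $\mathbb R^n$ into the probability measures such that $E(0)=\mu$, the measure $E(a)$ is atomless for almost every $a$, and*
$$W\big(\Phi_\#^kE(a),E(a)\big)=o(|a|)\qquad\text{for each }k\ge1.$$

**(c)** *The vectors of $T_\lambda$ fixed by both $L_2$ and $L_3$ form an infinite-dimensional space. Those fixed by all $L_d$, $d\ge2$, form a space of dimension $2$.*

### Previous proofs

I know of two proofs of the differentiability theorem.

Kloeckner's proof rests on an averaging lemma [K, Lemma 4.2], which compares $\sum\alpha_i(\mu+tv_i)$ with $\mu+t\sum\alpha_iv_i$. The vector fields are discretized at one scale. The density is discretized at a second scale, tuned to $t$ and to its Hölder exponent, and several transport plans are then combined. This is the step that had to be corrected after publication. A separate argument [K, Propositions 3.2 and 5.2] produces the centring term $c/\sigma$.

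Finamore, Gomes and Rodrigues [FGR] recently extended the theorem to $C^2$ coverings of closed manifolds that preserve a positive $C^1$ density. Their remainder is uniform on bounded subsets of finite-dimensional subspaces. Their argument works with densities and rests on a separate theorem, that solenoidal vector fields have no first-order effect on $W$.

Lessel and Schick [LS] obtain the same operator for a different notion of differentiability, formulated at almost every time along curves. That notion does not give the pointwise estimate (2).

### What is new

1. **The proof of Theorem 1.** We exhibit $\Phi_\#(\mu+tv)$ exactly as the image of $\nu$ under a diffeomorphism, and compute the velocity of that diffeomorphism. There is no averaging lemma, discretization or expansion of densities. There is also no separate centring argument, because $c$ is the speed of a rotation that we are free to choose. We never differentiate $\rho$ or $\Phi'$, which is why the hypotheses are weaker than those of [K] and of [FGR] on the circle.

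2. **A self-contained route to Theorem 2.** In [K], part (a) for general maps is deduced from [B, Theorem 2.5]. Here it is proved directly. The bi-Lipschitz bound in (b) comes from $n$ test functions, in place of the geodesic approximation in [K, Proposition 3.1].

3. **A rate.** Kloeckner asks in [K, §6.1] whether $o(|a|)$ can be replaced by $O(|a|^\alpha)$ for some $\alpha>1$. Proposition 3 shows that every $\alpha<2$ works.

The ingredients are classical. Transport on the circle by distribution functions and a rotation appears in [CE, DSS], though we need no optimality statement. Differentiating inverse branches is routine in linear response theory; see [GP, Lemma 3.2]. Building eigenfunctions from a right inverse is a standard device for transfer operators; see [B]. Approximation by regular vector fields is already used in [K]. The Fourier computation in (c) is Kloeckner's, in the normalization of [FGR].

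Our method is one-dimensional and does not recover the higher-dimensional theorem of [FGR]. We do not revisit the mean dimension estimate of [K] or its counterexample to Fréchet differentiability, both of which are independent of the results above.

## 2. Proof of Theorem 1

Let $d=|\deg\Phi|$ and $M=\max|\Phi'|$.

**Step 1: the operator.** Change of variables gives
$$\sigma(y)=\sum_{\Phi(x)=y}\frac{\rho(x)}{|\Phi'(x)|},\qquad \int u\,Kv\,d\nu=\int\Phi'\,(u\circ\Phi)\,v\,d\mu.\tag{3}$$
Hence $\sigma$ is positive and continuous, and $K:L^2(\mu)\to L^2(\nu)$ has norm at most $M$.

The space $T_\nu$ is the orthogonal complement of $1/\sigma$ in $L^2(\nu)$. Thus $L$ is $K$ followed by the orthogonal projection onto $T_\nu$, and $\|L\|\le M$. If $u\in T_\nu$, then $\int\Phi'\,(u\circ\Phi)\,d\lambda=sd\int u\,d\lambda=0$. So $\Phi'\,(u\circ\Phi)$ lies in $T_\mu$, and by (3) it equals $L^*u$.

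**Step 2: the transport map.** Let $v$ be $C^1$. For small $t$, the map $G_t=\Phi\circ(\mathrm{Id}+tv)$ is a $d$-fold covering whose derivative has sign $s$. It sends $\mu$ to $\nu_t:=\Phi_\#(\mu+tv)$. The preimages of $y$ under $G_t$ are the points $x_j=x_j(t,y)$ defined by
$$x_j+tv(x_j)=\Phi^{-1}(y+j),\qquad j=1,\dots,d,\tag{4}$$
where $\Phi^{-1}$ is the inverse of the lift. By the implicit function theorem they are $C^1$ in $(t,y)$, and $\partial_tx_j=-v(x_j)$ at $t=0$.

Let $R:\mathbb R\to\mathbb R$ be a primitive of $\rho$, and put
$$F_t(y)=s\sum_{j=1}^dR\big(x_j(t,y)\big).$$
Then
$$F_t'(y)=\sum_{j=1}^d\frac{\rho(x_j)}{|G_t'(x_j)|},\qquad \partial_tF_t\big|_{t=0}=-\sigma\,Kv.$$
The first expression is the density of $\nu_t$. It is positive, periodic and of integral $1$, so $F_t$ is a circle diffeomorphism sending $\nu_t$ to $\lambda$. Rotations preserve $\lambda$. Therefore the map $h_t$ defined by
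$$F_t\big(h_t(y)\big)=F_0(y)+ct\tag{5}$$
sends $\nu$ exactly to $\nu_t$.

By the implicit function theorem, $h_t(y)$ is $C^1$ in $(t,y)$, and $h_0=\mathrm{Id}$. Differentiating (5) at $t=0$ gives
$$-\sigma Kv+\sigma\,\partial_th_t\big|_{t=0}=c,\qquad\text{that is,}\qquad\partial_th_t\big|_{t=0}=Lv.$$
By compactness, $h_t=\mathrm{Id}+tLv+o(|t|)$ uniformly on $[0,1]$. Applying (1) to $h_t$ and $\mathrm{Id}+tLv$, with the measure $\nu$, gives (2).

**Step 3: approximation.** Let $e_t(v)$ be the left side of (2) divided by $|t|$. By (1) and the triangle inequality,
$$|e_t(v)-e_t(w)|\le2M\|v-w\|_{L^2(\mu)}\qquad\text{for all }t\ne0.$$
Cover a compact set $Q\subset L^2(\mu)$ by finitely many balls of radius $\varepsilon$ with $C^1$ centres. Step 2 gives $\limsup_{t\to0}\sup_Qe_t\le2M\varepsilon$, and $\varepsilon$ is arbitrary. ∎

## 3. Proof of Theorem 2

### (a) Eigenvalues

On $C(\mathbb T)$ with the supremum norm, define
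$$Su=\frac{u\circ\Phi}{\Phi'}.$$
Then $\|S\|\le1/m$, and $KS=I$ by the first formula in (3). Hence $K-z=K(I-zS)$. For $|z|<m$, it follows that the invertible operator
$$(I-zS)^{-1}=\sum_{k\ge0}z^kS^k\tag{6}$$
maps $\ker K$ onto $\ker(K-z)$, both kernels being taken in $C(\mathbb T)$.

To see that $\ker K$ is infinite-dimensional, take an open arc $J$ on which $\Phi$ is injective. Since $d\ge m>1$, every fibre of $\Phi$ has a point outside $J$. The linear map $f\mapsto f-SKf$ sends continuous functions supported in $J$ into $\ker K$. It is injective: if $f=SKf$, then $\Phi'f$ is constant on each fibre, so $f=0$.

Thus $\ker(K-z)$ is infinite-dimensional, and so is its subspace defined by $\int v\,d\lambda=0$. On this subspace $c=0$, so $Lv=Kv=zv$. For real $z$, all these functions can be taken real.

For $\Phi_d$, formula (3) gives, in Fourier coefficients,
$$\widehat{L_dv}(k)=d\,\hat v(dk).\tag{7}$$
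The spectrum is closed and contains the open disc of radius $d$. Since $\|L_d\|\le d$, it is the closed disc. If $L_dv=zv$ with $|z|=d$, then $|\hat v(k)|=|\hat v(d^jk)|\to0$ as $j\to\infty$ for every $k\neq0$, so $v=0$.

### (b) Nearly invariant measures

Choose linearly independent real continuous $v_1,\dots,v_n\in T_\mu$ fixed by $L$. Put $v_a=\sum a_iv_i$ and $E(a)=\mu+v_a$. It suffices to work on a small ball and then rescale $a$.

*Near invariance.* Apply Theorem 1 on the compact set $\{v_b:|b|=1\}$, with $t=|a|$. This gives $W(\Phi_\#E(a),E(a))=o(|a|)$. Pushing couplings forward shows that $\Phi_\#$ is $M$-Lipschitz, so
$$W\big(\Phi_\#^kE(a),E(a)\big)\le(1+M+\dots+M^{k-1})\,W\big(\Phi_\#E(a),E(a)\big)=o(|a|).$$

*The bi-Lipschitz bound.* By (1), $E$ is Lipschitz. For the lower bound, consider the linear map $\psi\mapsto(\int\psi'v_j\,d\mu)_j$ from $C^\infty(\mathbb T)$ to $\mathbb R^n$. It is onto: if $a$ is orthogonal to its range, then $v_a\perp T_\mu$, so $a=0$.

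We can therefore choose a smooth $\Psi=(\psi_1,\dots,\psi_n)$ with $\int\psi_i'v_j\,d\mu=\delta_{ij}$. The map
$$H(a)=\int\Psi\,dE(a)=\int\Psi\big(x+v_a(x)\big)\,d\mu(x)$$
is $C^1$, with $DH(0)=I$. On a ball about $0$ where $\|DH-I\|\le\frac12$,
$$\tfrac12|a-b|\le|H(a)-H(b)|\le\operatorname{Lip}(\Psi)\,W\big(E(a),E(b)\big).$$
The last inequality follows by integrating $\Psi(x)-\Psi(y)$ against any coupling and applying Cauchy–Schwarz.

*Atoms.* Fix a Borel function $v$. For $t\in\mathbb R$ and $k\in\mathbb Z$, let
$$A_{t,k}=\{(x,y)\in[0,1)^2:\ x\ne y,\ \ x-y+t(v(x)-v(y))=k\}.$$
For fixed $k$ these sets are pairwise disjoint, because $x-y\notin\mathbb Z$. So only countably many $A_{t,k}$ have positive $\mu\otimes\mu$-measure. If $\mu+tv$ has an atom, then some $A_{t,k}$ has positive measure, since the diagonal is null. Hence $\mu+tv$ is atomless for all but countably many $t$.

The set of $a$ for which $E(a)$ has an atom is Borel, since it is defined by $(E(a)\otimes E(a))(\text{diagonal})>0$. It meets each line through $0$ in a countable set, so it is null by polar coordinates.

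### (c) Simultaneously fixed vectors

A real $v\in T_\lambda$ is determined by the sequence $b(k)=k\hat v(k)$, $k\ge1$, and every bounded complex sequence arises in this way. By (7),
$$L_dv=v\iff b(dk)=b(k)\ \text{ for all }k\ge1.$$
For each $j\ge1$ coprime to $6$, the indicator of $\{2^p3^qj:p,q\ge0\}$ satisfies this for $d=2$ and $d=3$. These indicators have disjoint supports, so they span an infinite-dimensional space.

The condition holds for all $d$ exactly when $b$ is a complex constant. This gives real dimension $2$. ∎

**Remark.** The corollary in [K, §1.4] asserts that there is a weakly continuous path $\mu_t$ with $\mu_0=\lambda$, atomless for almost every $t$, whose derivative at $0$ against smooth test functions is nonzero and is unchanged by every $\Phi_{d\#}$. This can be seen directly.

For $|t|<1$, let $\mu_t$ be the projection to $\mathbb T$ of the uniform probability on $[0,1+t]$. Every $\mu_t$ is absolutely continuous, and
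$$\frac{d}{dt}\Big|_{t=0}\int\psi\,d\mu_t=\frac{d}{dt}\Big|_{t=0}\frac1{1+t}\int_0^{1+t}\psi(x)\,dx=\psi(0)-\int\psi\,d\lambda.$$
This is nonzero for $\psi(x)=\cos2\pi x$, and it is unchanged when $\psi$ is replaced by $\psi\circ\Phi_d$.

## 4. A rate for the nearly invariant measures

This section is not needed for Theorems 1 and 2.

**Proposition 3.** *Let $\Phi$ be a $C^2$ expanding map and $\mu=\rho\lambda$ its absolutely continuous invariant probability measure. The embedding in Theorem 2(b) can be chosen so that*
$$W\big(\Phi_\#E(a),E(a)\big)=O\big(|a|^2\log(1/|a|)\big)\qquad(a\to0).$$

*Proof.* Recall that $\rho$ is positive and $C^1$. Let $w$ be $C^1$, put $\delta=\|w\|_\infty$ and $\eta=\delta+\|w'\|_\infty$, and assume $\eta\le\frac12$. We first show that
$$W\big(\Phi_\#(\mu+w),\ \mu+Kw\big)=O(\delta\eta),\tag{8}$$
with a constant depending only on $\Phi$.

Carry out the construction of Step 2 for $w$, with $c$ replaced by $0$. It is valid up to $t=1$, because $\|w'\|_\infty\le\frac12$. By (4),
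$$x_j(1,y)-x_j(0,y)=-w\big(x_j(1,y)\big)=-w\big(x_j(0,y)\big)+O(\delta\eta).$$
Taylor's formula for $R$ gives $F_1=F_0-g+O(\delta\eta)$, where $g=\rho Kw$ satisfies $\|g\|_\infty=O(\delta)$ and $\|g'\|_\infty=O(\eta)$. Since $F_1\circ h_1=F_0$,
$$F_0\circ h_1-F_0=g\circ h_1+O(\delta\eta).$$
As $F_0'=\rho$ is bounded below, this first gives $h_1-\mathrm{Id}=O(\delta)$. Expanding both sides then gives $\rho\,(h_1-\mathrm{Id})=g+O(\delta\eta)$. So $h_1=\mathrm{Id}+Kw+O(\delta\eta)$ uniformly, and (1) yields (8).

Now take the functions $f$ in the proof of Theorem 2(a) to be $C^1$. Both $K$ and $S$ preserve $C^1$. By (6), the fixed vectors used in (b) then have the form
$$v_a=\sum_{k\ge0}S^ku_a,\qquad \|u_a\|_{C^1}=O(|a|),\qquad Kv_a=v_a.$$
We have $\|S^ku_a\|_\infty=O(m^{-k}|a|)$. The identity
$$(Su)'=u'\circ\Phi+(1/\Phi')'\,(u\circ\Phi)$$
gives $\|(S^{k+1}u_a)'\|_\infty\le\|(S^ku_a)'\|_\infty+O(m^{-k}|a|)$. Hence $\|(S^ku_a)'\|_\infty=O(|a|)$, uniformly in $k$.

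Put $N=\lceil\log_m(1/|a|)\rceil$ and $w=\sum_{k<N}S^ku_a$. Then
$$\|w\|_\infty=O(|a|),\qquad\|w'\|_\infty=O(N|a|),\qquad\|v_a-w\|_\infty=O(|a|^2).$$
For small $a$, estimate (8) applies to $w$. Together with (1) and $Kv_a=v_a$, it gives
$$W\big(\Phi_\#E(a),E(a)\big)\le2M\|v_a-w\|_\infty+O(N|a|^2)=O\big(|a|^2\log(1/|a|)\big).\qquad∎$$

## References

**[B]** V. Baladi, *Positive Transfer Operators and Decay of Correlations*, World Scientific, 2000.

**[CE]** D. Cordero-Erausquelin, Sur le transport de mesures périodiques, *C. R. Acad. Sci. Paris Sér. I* 329 (1999), 199–202.

**[DSS]** J. Delon, J. Salomon and A. Sobolevski, Fast transport optimization for Monge costs on the circle, *SIAM J. Appl. Math.* 70 (2010), 2239–2258.

**[FGR]** D. Finamore, A. M. de Sá Gomes and C. S. Rodrigues, Pushforward dynamics on Wasserstein spaces and measure rigidity, arXiv:2609.00451 (2026).

**[GP]** S. Galatolo and M. Pollicott, Controlling the statistical properties of expanding maps, arXiv:1603.07762 (2016).

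**[K]** B. Kloeckner, Optimal transport and dynamics of expanding circle maps acting on measures, *Ergodic Theory Dynam. Systems* 33 (2013), 529–548. Numbering refers to the corrected and extended version, arXiv:1006.4491.

**[Kr]** K. Krzyżewski, Some results on expanding mappings, *Astérisque* 50 (1977), 205–218.

**[KS]** K. Krzyżewski and W. Szlenk, On invariant measures for expanding differentiable mappings, *Studia Math.* 33 (1969), 83–92.

**[LS]** B. Lessel and T. Schick, Differentiable maps between Wasserstein spaces, arXiv:2010.02131 (2020).
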